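# A short proof of the local Langlands correspondence for double covers of tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaletha attached a double cover $S(F)_\pm$ and an $L$-group ${}^LS_\pm$ to a torus $S$ over a local field and a suitable finite set of its characters. He proved a Langlands correspondence for them using the $\chi$-data computations of Langlands and Shelstad. We give a short proof that needs none of these computations. The equations defining the cover also define an ordinary torus $T$, and one identity between signs embeds ${}^LS_\pm$ in ${}^LT$. The correspondence for the cover is then the restriction of the correspondence for $T$. We check that this gives exactly Kaletha's bijection, and we deduce its functoriality in a few lines.

## 1. Introduction

### Previous results

Theorem 1 below is the main theorem of Kaletha's paper [K1, §3.4, Theorem 3.16]. The real case goes back to Adams and Vogan [AV]. The one-dimensional anisotropic case appears in notes of Gross (see [K1, Appendix B]), and its cover was also used by Adrian [A].

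Kaletha's proof chooses $\chi$-data and two layers of coset representatives in the Weil group. From these it builds one genuine character and one cochain, and declares them to correspond. This requires four groups of computations from Langlands and Shelstad [LS]:

1. the cocycle and change-of-gauge identities that make ${}^LS_\pm$ well defined (Lemmas 2.1.B, 2.4.A and 2.4.B);
2. the differential of the cochain (Lemma 2.5.A);
3. its independence of the coset representatives (§2.5);
4. the effect of changing the $\chi$-data (the proof of Lemma 3.5.A, redone in [K1, Lemma 3.17]).

Appendix B of [K1] interprets these formulas through explicit Shapiro maps. Functoriality requires a further long cochain computation [K1, §5.4].

There are two later, more general theories. In [K2, §2.2], covers of $S(F)$ are defined as Pontryagin duals of groups of cochains, so their correspondence essentially holds by construction. Duality for commutative covers is also available in the higher-categorical formalism of étale metaplectic covers [Z], [LZ, §3.1]. To deduce Theorem 1 from either theory, one must still identify its objects with the explicit ones of [K1].

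### What is new

The theorem is Kaletha's, and the contribution here is the proof. We construct a canonical torus $T$, a homomorphism $j:T(F)\to S(F)_\pm$, and an explicit embedding ${}^LS_\pm\to\widehat T\rtimes\Gamma$, and we prove:

> A genuine character $\theta$ corresponds to a parameter $\varphi$ if and only if $\varphi$, viewed in $\widehat T\rtimes\Gamma$, is the ordinary Langlands parameter of $\theta\circ j$.

The whole proof is §3. It uses no $\chi$-data, no coset representatives, and no result proved in [K1], [K2] or [LS]. Its only computation is the inspection of eight triples of signs. That inspection reproves item 1 above, and items 2–4 are no longer needed.

Sections 4–6 are complements. They give the agreement with Kaletha's bijection, functoriality, and the embedding ${}^LS_\pm\to{}^LG$.

Passing to an extension by an induced torus is Langlands' device of $z$-extensions; see [LS, §4.4], [KS, §2.2] and [K2]. There the extension and the $L$-embedding are auxiliary choices, whereas here both are canonical and explicit. For a maximal torus of $\mathrm{Sp}(V)$ with its set of weights on $V$, our $T$ is the centralizer in $\mathrm{GL}(V)$. In that case the map $j$ appears in [FK], for a different purpose.

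## 2. Definitions and statement

Let $F$ be any local field, with absolute Galois group $\Gamma$ and Weil group $W$. All characters and cochains are continuous. The dual of an $F$-torus $S$ is $\widehat S=X^*(S)\otimes\mathbb C^\times$, and we write $z^\lambda=\lambda\otimes z$. The differentials are
$$\partial x(\sigma)=\sigma(x)x^{-1},\qquad \partial\varphi(\sigma,\tau)=\varphi(\sigma)\,\sigma(\varphi(\tau))\,\varphi(\sigma\tau)^{-1}.$$

As in [K1], fix:

- an $F$-torus $S$;
- a finite $\Gamma$-set $R$ with a fixed-point-free involution $\alpha\mapsto-\alpha$ commuting with $\Gamma$;
- a map $R\to X^*(S)$, $\alpha\mapsto\bar\alpha$, commuting with $\Gamma$ and with $-1$. It need not be injective.

Let $F_\alpha\supset F_{\pm\alpha}$ be the fixed fields of the stabilizers of $\alpha$ and of $\{\pm\alpha\}$, with Weil groups $W_\alpha\subset W_{\pm\alpha}$. Call $\alpha$ *symmetric* if these fields differ. Let $\kappa_\alpha:F_{\pm\alpha}^\times\to\{\pm1\}$ be the character whose kernel is the group of norms from $F_\alpha^\times$. Under class field theory it is the character of $W_{\pm\alpha}$ given by $w\alpha=\kappa_\alpha(w)\alpha$. It is trivial if $\alpha$ is not symmetric.

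**The cover** [K1, §3.1, Remark 3.4]. Consider the topological group of triples $(\gamma,\delta,\epsilon)$, where $\gamma\in S(F)$, $\epsilon=\pm1$, and $\delta=(\delta_\alpha)$ is a family of elements $\delta_\alpha\in F_\alpha^\times$, indexed by the symmetric $\alpha$, such that
$$\delta_{\sigma\alpha}=\sigma(\delta_\alpha),\qquad \delta_\alpha/\delta_{-\alpha}=\bar\alpha(\gamma).$$
The group $S(F)_\pm$ is its quotient by the subgroup of triples $(1,\eta,\prod_\alpha\kappa_\alpha(\eta_\alpha))$, where the product runs over the symmetric $\Gamma$-orbits. It is an extension of $S(F)$ by $\{\pm1\}$. A character of it is *genuine* if it is nontrivial on $\{\pm1\}$.

**The $L$-group** [K1, §3.3]. A *gauge* is a function $p:R\to\{\pm1\}$ with $p(-\alpha)=-p(\alpha)$. The group $\Gamma$ acts on gauges by $(\sigma p)(\alpha)=p(\sigma^{-1}\alpha)$. For gauges $p,q,r$ put
$$c(p,q,r)=\prod_{\alpha:\ (p,q,r)(\alpha)=(+,-,+)}(-1)^{\bar\alpha}\ \in\widehat S .$$
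The Tits cocycle and the change-of-gauge cochain are
$$t_p(\sigma,\tau)=c(p,\sigma p,\sigma\tau p),\qquad s_{p/q}(\sigma)=c(p,\sigma p,\sigma q)\,c(p,q,\sigma q).\tag{1}$$
The first formula is literally that of [K1]. In the second, the factors with $(p,\sigma p,q,\sigma q)(\alpha)=(+,-,-,+)$ occur twice and cancel. The remaining patterns are $(+,-,+,+)$ and $(+,+,-,+)$, which are the two that define $s_{p/q}$ in [K1].

The $L$-group ${}^LS_\pm$ is the twisted product $\widehat S\boxtimes_{t_p}\Gamma$, with multiplication
$$(x\boxtimes\sigma)(y\boxtimes\tau)=x\,\sigma(y)\,t_p(\sigma,\tau)\boxtimes\sigma\tau .$$
The groups for $p$ and $q$ are identified by $x\boxtimes\sigma\mapsto x\,s_{p/q}(\sigma)\boxtimes\sigma$. Part (0) of the theorem says that this makes sense up to $\widehat S$-conjugacy. Using a finite Galois form or the Weil form instead changes nothing below.

A *parameter* is a continuous homomorphism $W\to{}^LS_\pm$ over $\Gamma$. Since $t_p^2=1$, a parameter in the gauge $p$ is the same as a cochain $\varphi:W\to\widehat S$ with $\partial\varphi=t_p$. In the gauge $q$ it becomes $\varphi\,s_{p/q}$. Two parameters are *equivalent* if they are $\widehat S$-conjugate, that is, if they differ by $\partial x$ with $x\in\widehat S$.

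**Theorem 1.**

(0) Each $t_p$ is a cocycle, $\partial s_{p/q}=t_p/t_q$, and $s_{p/q}\,s_{q/r}\,s_{p/r}^{-1}$ is the coboundary of an element of $\widehat S$.

(1) There is a natural bijection $\varphi\mapsto\theta_\varphi$, independent of all choices, from equivalence classes of parameters to genuine characters of $S(F)_\pm$.

(2) If $z\in Z^1(W,\widehat S)$ is the parameter of a character $\mu$ of $S(F)$, then $\theta_{z\varphi}=\mu\,\theta_\varphi$.

(3) If $\varphi,\varphi'$ are parameters, written in the same gauge, then $\varphi\varphi'$ is a cocycle. It is the parameter of the character $\theta_\varphi\theta_{\varphi'}$ of $S(F)$.

**The classical input.** For a finite $\Gamma$-set $X$, let $\mathbb G_m^X$ be the torus with character lattice $\mathbb Z[X]$. Its $F$-points are the families $(\delta_x)$ with $\delta_{\sigma x}=\sigma(\delta_x)$, and they form the group $\prod_{x\in X/\Gamma}F_x^\times$. Its dual is $(\mathbb C^\times)^X$, with $(\sigma a)_x=a_{\sigma^{-1}x}$. Hilbert's Theorem 90 gives $H^1(F,\mathbb G_m^X)=1$.

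We use Langlands' correspondence for ordinary tori ([L]; see also [B, §9] and [Y]) in the following form.

- **(L1)** There is a group isomorphism $H^1(W,\widehat U)\cong\operatorname{Hom}(U(F),\mathbb C^\times)$, functorial in the $F$-torus $U$.
- **(L2)** For $U=\mathbb G_m^X$, the character attached to a cocycle $a$ has as its component on $F_x^\times$ the character that class field theory attaches to $W_{F_x}\ni w\mapsto a(w)_x$.

The proof in [K1] uses the same input. It cannot be avoided, since parts (2) and (3) refer to this correspondence and the case $R=\varnothing$ restates it.

## 3. Proof of Theorem 1

### The torus $T$

Let $P=\mathbb G_m^R$, and let $Q=\mathbb G_m^{R/\pm}$ be its subtorus defined by $\delta_\alpha=\delta_{-\alpha}$. Put
$$T=\{(\gamma,\delta)\in S\times P:\ \delta_\alpha/\delta_{-\alpha}=\bar\alpha(\gamma)\ \text{ for all }\alpha\in R\}.$$
The system of equations is Galois stable, so $T$ is defined over $F$. Over a separable closure, $\gamma$ and one $\delta_\alpha$ from each pair $\pm\alpha$ are free coordinates on $T$. Thus $T$ is a torus, and we have dual exact sequences
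$$1\to Q\to T\to S\to1,\qquad 1\to\widehat S\to\widehat T\to\widehat Q\to1 .$$
By Hilbert 90, $T(F)\to S(F)$ is surjective. By (L1) it follows that
$$H^1(W,\widehat S)\to H^1(W,\widehat T)\ \text{ is injective.}\tag{2}$$

Let $\kappa=\prod\kappa_\alpha$, a character of $Q(F)=\prod F_{\pm\alpha}^\times$. Define $j:T(F)\to S(F)_\pm$ by forgetting the non-symmetric coordinates of $\delta$ and setting $\epsilon=1$.

**Lemma 2.** The map $(x,\epsilon)\mapsto\epsilon\,j(x)$ identifies $S(F)_\pm$ with
$$\bigl(T(F)\times\{\pm1\}\bigr)\big/\{(\eta,\kappa(\eta)):\eta\in Q(F)\}.$$
Hence $\theta\mapsto\theta\circ j$ is a bijection from the genuine characters of $S(F)_\pm$ to the characters of $T(F)$ that restrict to $\kappa$ on $Q(F)$.

*Proof.* By definition, $j$ lifts the surjection $T(F)\to S(F)$ and restricts to $\kappa$ on its kernel $Q(F)$. So our map is surjective and has the stated kernel. It is open, being a continuous surjective homomorphism of $\sigma$-compact locally compact groups. ∎

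### The sign identity

Let $e_\alpha\in X^*(T)$ be the coordinate $\delta_\alpha$. Then $\sigma e_\alpha=e_{\sigma\alpha}$ and $e_\alpha-e_{-\alpha}=\bar\alpha$. For gauges $p,q$ put
$$b(p,q)=\prod_{\alpha:\ (p,q)(\alpha)=(-,+)}(-1)^{e_\alpha}\ \in\widehat T .$$
Clearly $b(p,q)^2=1$ and $\sigma(b(p,q))=b(\sigma p,\sigma q)$.

**Lemma 3.** $\;b(p,q)\,b(q,r)\,b(p,r)=c(p,q,r)$.

*Proof.* The number of times $(-1)^{e_\alpha}$ occurs on the left depends only on $(p,q,r)(\alpha)$:

| $(p,q,r)(\alpha)$ | occurrences |
|---|---|
| $(+,+,+),\ (+,+,-),\ (+,-,-),\ (-,-,-)$ | 0 |
| $(+,-,+),\ (-,+,-)$ | 1 |
| $(-,+,+),\ (-,-,+)$ | 2 |

Only the middle row contributes, and $\alpha\mapsto-\alpha$ exchanges its two patterns. So each $\alpha$ with pattern $(+,-,+)$ contributes, together with $-\alpha$, the factor $(-1)^{e_\alpha+e_{-\alpha}}=(-1)^{e_\alpha-e_{-\alpha}}=(-1)^{\bar\alpha}$. ∎

Define a locally constant cochain $n_p:\Gamma\to\widehat T$ by
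$$n_p(\sigma)=b(p,\sigma p).$$
Then $n_p^2=1$. Substituting Lemma 3 into (1) gives
$$t_p(\sigma,\tau)=b(p,\sigma p)\,b(\sigma p,\sigma\tau p)\,b(p,\sigma\tau p),$$
$$s_{p/q}(\sigma)=b(p,\sigma p)\,b(q,\sigma q)\,b(\sigma p,\sigma q)\,b(p,q),$$
where two factors $b(p,\sigma q)$ have cancelled in the second line. In other words,
$$t_p=\partial n_p,\qquad s_{p/q}=n_p\,n_q\,\partial b(p,q).\tag{3}$$
In particular $t_p$ is a cocycle and $\partial s_{p/q}=t_pt_q=t_p/t_q$. Using Lemma 3 again, $s_{p/q}\,s_{q/r}\,s_{p/r}^{-1}=\partial c(p,q,r)$. This proves part (0). It also shows that
$${}^LS_\pm\to\widehat T\rtimes\Gamma,\qquad x\boxtimes\sigma\mapsto x\,n_p(\sigma)\rtimes\sigma$$
is an injective homomorphism.

Let $k_p$ be the image of $n_p$ in $\widehat Q=(\mathbb C^\times)^{R/\pm}$. It is a cocycle, because $\partial n_p$ takes values in $\widehat S$. If $p(\alpha)\ne q(\alpha)$, exactly one of $\pm\alpha$ occurs in the product $b(p,q)$, and otherwise neither does. Therefore
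$$k_p(\sigma)_{\pm\alpha}=p(\alpha)\,p(\sigma^{-1}\alpha).$$
On $W_{\pm\alpha}$ this coordinate equals $\kappa_\alpha$. By (L2),
$$k_p\ \text{ is the parameter of }\kappa.\tag{4}$$

### The bijection

Let $\varphi$ be a parameter in the gauge $p$. By (3), $\varphi n_p$ is a cocycle $W\to\widehat T$, and its image in $\widehat Q$ is $k_p$. By (L1) and (4), the corresponding character of $T(F)$ restricts to $\kappa$ on $Q(F)$. By Lemma 2 there is a unique genuine character $\theta_\varphi$ such that
$$\theta_\varphi\circ j\ \text{ has parameter }\ \varphi\,n_p.\tag{5}$$
It depends only on the equivalence class of $\varphi$.

*Independence of choices.* The only choice made is the gauge. By (3), $(\varphi s_{p/q})\,n_q=\varphi\,n_p\,\partial b(p,q)$, which is cohomologous to $\varphi n_p$.

*Injectivity.* If $\theta_\varphi=\theta_{\varphi'}$, then the $\widehat S$-valued cocycle $\varphi/\varphi'$ is a coboundary in $\widehat T$. By (2) it is a coboundary in $\widehat S$.

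*Surjectivity.* Let $\theta$ be genuine, and let $a\in Z^1(W,\widehat T)$ be a parameter of $\theta\circ j$. By (L1) and (4), the image of $a$ in $\widehat Q$ is cohomologous to $k_p$. Since $\widehat T\to\widehat Q$ is surjective, we may change $a$ by a coboundary so that its image equals $k_p$. Then $\varphi=a\,n_p$ takes values in $\widehat S$ and satisfies $\partial\varphi=t_p$. Moreover $\varphi n_p=a$, so $\theta_\varphi=\theta$. This proves part (1).

*Multiplicativity.* By Lemma 2 and the surjectivity of $T(F)\to S(F)$, parts (2) and (3) may be checked after pulling back to $T(F)$. There they follow from (L1) and the identities
$$(z\varphi)\,n_p=z\cdot(\varphi n_p),\qquad(\varphi n_p)(\varphi' n_p)=\varphi\varphi' .$$
This completes the proof of Theorem 1. ∎

**Example.** Let $S$ be the norm-one torus of a separable quadratic extension $E/F$, and let $R$ consist of the two generators of $X^*(S)$. Then $T(F)=E^\times$ and $Q(F)=F^\times$. The group $\widehat T\rtimes\operatorname{Gal}(E/F)$ consists of the monomial matrices in $\mathrm{GL}_2(\mathbb C)$, and ${}^LS_\pm$ maps onto those of determinant one. The theorem reflects the familiar fact that $\operatorname{Ind}_{W_E}^{W}\theta$ has trivial determinant exactly when $\theta|_{F^\times}=\kappa$.

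## 4. The bijection is Kaletha's

We first recall the definition in [K1, §§3.2, 3.4]. A set of $\chi$-data is a $\Gamma$-equivariant family of characters $\chi_\alpha$ of $F_\alpha^\times$ such that $\chi_{-\alpha}=\chi_\alpha^{-1}$, and such that $\chi_\alpha$ extends $\kappa_\alpha$ when $\alpha$ is symmetric. Let $A\subset R$ be a set of representatives for the orbits of $\Gamma\times\{\pm1\}$. The $\chi$-data define the genuine character
$$\chi_S(\gamma,\delta,\epsilon)=\epsilon\prod_{\alpha\in A\text{ symmetric}}\chi_\alpha(\delta_\alpha)\prod_{\alpha\in A\text{ not symmetric}}\chi_\alpha(\bar\alpha(\gamma)).$$

For each $\alpha\in A$ choose representatives $w_i$ of $W_{\pm\alpha}\backslash W$ and an element $v_0\in W_\alpha$. If $\alpha$ is symmetric, also choose $v_1\in W_{\pm\alpha}\smallsetminus W_\alpha$. For $w\in W$ and $u\in W_{\pm\alpha}$, define $u_i(w)\in W_{\pm\alpha}$ and $v_k(u)\in W_\alpha$ by
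$$w_iw=u_i(w)\,w_{i'},\qquad v_ku=v_k(u)\,v_{k'}.$$
Let $p$ be the gauge with $p(w_i^{-1}\alpha)=1$ for all $\alpha\in A$ and all $i$. The Langlands–Shelstad cochain is
$$r_\chi(w)=\prod_{\alpha\in A}\prod_i\chi_\alpha\bigl(v_0(u_i(w))\bigr)^{w_i^{-1}\bar\alpha}.$$
Kaletha's bijection is the one that sends $r_\chi$ to $\chi_S$ and satisfies Theorem 1(2). The next proposition therefore shows that it equals ours.

**Proposition 4.** The cochain $r_\chi$ is a parameter in the gauge $p$, and $\theta_{r_\chi}=\chi_S$.

*Proof.* On $T(F)$ we have $\chi_\alpha(\bar\alpha(\gamma))=\chi_\alpha(\delta_\alpha)\chi_{-\alpha}(\delta_{-\alpha})$. Hence $\chi_S\circ j$ is the pull-back along $T\to P$ of the character $\chi=\prod_{\alpha\in R/\Gamma}\chi_\alpha$ of $P(F)$.

We write down a parameter of $\chi$. For $\alpha\in A$ and $\beta\in\Gamma\alpha$, let $g_\beta$ be the unique element $v_kw_i$ that carries $\beta$ to $\alpha$, and set
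$$a(w)_\beta=\chi_\alpha\bigl(g_\beta\,w\,g_{w^{-1}\beta}^{-1}\bigr)=\chi_\alpha\bigl(v_k(u_i(w))\bigr).$$
If $\alpha$ is not symmetric, also set $a(w)_{-\beta}=a(w)_\beta^{-1}$. The first expression shows that $a:W\to\widehat P$ is a cocycle and that $a(w)_\alpha=\chi_\alpha(w)$ for $w\in W_\alpha$. By (L2), $a$ is a parameter of $\chi$.

We claim that
$$a(w)_\beta\;a(w)_{-\beta}=p(w^{-1}\beta)\qquad\text{whenever }p(\beta)=1.$$
If $\beta$ is not symmetric, both sides are $1$. Otherwise write $\beta=w_i^{-1}\alpha$ and $u=u_i(w)$. The left side is $\chi_\alpha(v_0(u)v_1(u))$, and $v_0(u)v_1(u)$ represents the transfer of $u$ to $W_\alpha^{\rm ab}$. In class field theory the transfer corresponds to the inclusion $F_{\pm\alpha}^\times\subset F_\alpha^\times$ [T, §1]. So the left side is $\kappa_\alpha(u)$. The right side is also $\kappa_\alpha(u)$, because $w^{-1}\beta=w_{i'}^{-1}u^{-1}\alpha=\kappa_\alpha(u)\,w_{i'}^{-1}\alpha$.

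By the claim, the image of $a(w)$ in $\widehat T$ is
$$\prod_{\beta\in R}a(w)_\beta^{\,e_\beta}=\prod_{p(\beta)=1}a(w)_\beta^{\,e_\beta-e_{-\beta}}\ \prod_{p(\beta)=1}p(w^{-1}\beta)^{e_{-\beta}}=r_\chi(w)\,n_p(w).$$
Thus $r_\chi n_p$ is a cocycle and is a parameter of $\chi_S\circ j$. Now (3) gives $\partial r_\chi=t_p$, and (5) gives $\theta_{r_\chi}=\chi_S$. ∎

Items 2–4 of the introduction follow as corollaries. Indeed, the equivalence class of the parameter $r_\chi$ depends only on $\chi_S$, and it varies with $\chi$ according to Theorem 1(2).

## 5. Functoriality

Let $(S,R)$ and $(S',R')$ be as in §2. Let $h:S\to S'$ be a homomorphism of $F$-tori, and let $f:R\to R'$ commute with $\Gamma$ and $-1$. Assume that
$$\bar\alpha'\circ h=\sum_{f(\alpha)=\alpha'}\bar\alpha\qquad\text{for all }\alpha'\in R',$$
where an empty sum is $0$. This condition says precisely that
$$\tilde h(\gamma,\delta)=(h(\gamma),\delta'),\qquad\delta'_{\alpha'}=\prod_{f(\alpha)=\alpha'}\delta_\alpha,$$
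defines a homomorphism $\tilde h:T\to T'$. For gauges $p',q'$ on $R'$, put $p=p'\circ f$ and $q=q'\circ f$.

**Theorem 5.**

(a) The dual map $\widehat h:\widehat{S'}\to\widehat S$ sends $t_{p'}$ to $t_p$ and $s_{p'/q'}$ to $s_{p/q}$. It therefore extends to a homomorphism ${}^LS'_\pm\to{}^LS_\pm$.

(b) There is a unique homomorphism $h_\pm:S(F)_\pm\to S'(F)_\pm$ that is the identity on $\{\pm1\}$ and satisfies $h_\pm\circ j=j'\circ\tilde h$.

(c) For every parameter $\varphi'$ of $S'(F)_\pm$, we have $\theta_{\widehat h\circ\varphi'}=\theta_{\varphi'}\circ h_\pm$.

*Proof.* We have $e_{\alpha'}\circ\tilde h=\sum_{f(\alpha)=\alpha'}e_\alpha$. So the dual of $\tilde h$, which extends $\widehat h$, sends $b(p',q')$ to $b(p,q)$ and $n_{p'}$ to $n_p$. Now (a) follows from (3).

The dual of $\tilde h:Q\to Q'$ then sends $k_{p'}$ to $k_p$. By (4) and (L1), $\kappa'\circ\tilde h=\kappa$ on $Q(F)$, and Lemma 2 gives (b).

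Finally, the dual of $\tilde h$ sends $\varphi'n_{p'}$ to $(\widehat h\circ\varphi')\,n_p$. So (c) follows from (5) and (L1). ∎

This contains the functoriality results of [K1, §5.4]. The case $f=\mathrm{id}$ is Construction 5.3 there. If $h=\mathrm{id}$, then $h_\pm$ is an isomorphism, and for surjective $f$ it is the one in Construction 5.18. To recover the formula given there, take $\delta_\alpha=\bar\alpha(\gamma)$ and $\delta_{-\alpha}=1$ on each pair $\pm\Gamma\alpha$ of non-symmetric orbits. Corollary 5.23 of [K1] combines the first case with the inverse of the second.

Proposition 5.21 of [K1] also follows. On $F$-points, $\delta\mapsto\delta'$ is a product of norm maps. It therefore pulls $\chi$-data $\chi'$ back to the inflated data $\chi_\alpha=\chi'_{f(\alpha)}\circ N_{F_\alpha/F_{f(\alpha)}}$, and so $\chi'_{S'}\circ h_\pm=\chi_S$. By Proposition 4 and Theorem 5(c), $\widehat h\circ r_{\chi'}$ and $r_\chi$ are equivalent parameters.

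## 6. The canonical $L$-embedding

For completeness we derive the embedding of [K1, §4.1]. Once Lemma 3 supplies the cocycle property, this is the standard reduction to simple reflections (compare [LS, Lemma 2.1.A]), and we claim no novelty for it.

Let $S$ be a maximal torus of a connected reductive $F$-group $G$, with root system $R$. Fix a $\Gamma$-stable pinning of $\widehat G$, with Weyl group $\Omega$. Identify $\widehat S$ with the pinned torus by a member of the canonical conjugacy class of embeddings $\widehat S\to\widehat G$. Then $R$ is the set of coroots of $\widehat G$, and the positive coroots define a gauge $p$. The Galois action on $\widehat S$ is given by a homomorphism $\sigma\mapsto\sigma_S$ from $\Gamma$ to $\Omega\rtimes\Gamma$ lying over $\Gamma$.

The Tits section $m:\Omega\to\widehat G$ is $\Gamma$-equivariant, is multiplicative when lengths add, and satisfies $m(s_\alpha)^2=(-1)^\alpha$ for simple $\alpha$ [S, §9.3]. Extend it by $m(\omega\rtimes\sigma)=m(\omega)\rtimes\sigma$. We claim that
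$$m(x)\,m(y)\,m(xy)^{-1}=c(p,xp,xyp)\qquad(x,y\in\Omega\rtimes\Gamma).$$

The left side is a $2$-cocycle. So is the right side: $\Omega\rtimes\Gamma$ acts compatibly on $X^*(S)$ and $R$, hence on $\widehat T$, and by Lemma 3 the right side is the differential of $x\mapsto b(p,xp)$. If $x\in\Gamma$, both sides are $1$. If $x=s_\alpha$ is a simple reflection, both sides are $1$ when $p(y^{-1}\alpha)=1$ and are $(-1)^\alpha$ otherwise. Their quotient $d$ satisfies
$$d(x_1x_2,y)\,d(x_1,x_2)=x_1\bigl(d(x_2,y)\bigr)\,d(x_1,x_2y),$$
so the set of $x$ with $d(x,\cdot)=1$ is closed under multiplication. This proves the claim.

Hence $s\boxtimes\sigma\mapsto s\,m(\sigma_S)$ is an $L$-embedding ${}^LS_\pm\to{}^LG$. It is the embedding of [K1, §4.1].
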